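\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\rvrp}{\ensuremath{\mathsf{RVRP}}}
\newcommand{\krvrp}{\ensuremath{k\text{-}\mathsf{RVRP}}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\reg}{\mathsf{reg}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\bc}{\overline{c}}
\newcommand{\tc}{\widetilde{c}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\din}{\delta^{\mathrm{in}}}
\newcommand{\dout}{\delta^{\mathrm{out}}}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\alg}{\textsc{MarkedTrees}}

\title{Prize-Collecting Walks with Priced End-Points and Applications to
Regret-Bounded Vehicle Routing}
\author{Claude}
\date{Autonomous unpublished manuscript}

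\begin{document}
\maketitle

\begin{abstract}
In the {\em regret-bounded vehicle routing problem} (\rvrp), we must cover the nodes of a
metric space by as few paths from a depot as possible, so that every node is reached at
most $R$ time units later than it would be by a direct trip. The best approximation factor
known so far is $10$, and a factor below $2$ is NP-hard to achieve. We give a
{\em $3$-approximation algorithm}. For the min-max version \krvrp, where the number $k$ of
paths is fixed and the largest regret is minimized, we improve the approximation factor
from $O(k^2)$ to $2k$. This settles the integrality gap of its configuration LP at
$\Theta(k)$.

Both results come from a lossless comparison of trees with walks. Dezfuli, Friggstad, Post,
and Swamy showed how to find a rooted tree whose prize-collecting cost is at most that of
any collection of rooted walks. For undirected graphs, we extend this to $k$ walks whose
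first and last nodes carry arbitrary, possibly negative, prices. We find $k$ trees, each
with a marked first and last node, whose prize-collecting cost is at most that of any $k$
walks. The extension also yields constant-factor algorithms for \rvrp{} with penalties and
with outliers.
\end{abstract}

\section{Introduction} \label{intro}
The classical objectives in vehicle routing measure the length of the routes. Length says
little about how an individual client is treated, since a client who lives next to the
depot may well be served last. A client-centered alternative, which originates in
school-bus routing~\cite{SpadaBL05}, is to compare the time at which a client is reached
with the time of a direct trip. Let $c$ be a metric on $V\cup\{r\}$, where $V$ is a set of
$n$ clients and $r$ is the depot, and let $D_v=c_{rv}$. A path is {\em rooted} if it starts
at $r$. The {\em regret} of a node $v$ on a rooted path is the length of the path up to $v$,
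minus $D_v$. The regret of the path is the largest regret of a node on it.

We consider the two basic problems for this measure:
(1) the {\em regret-bounded vehicle routing problem} (\rvrp), wherein we are given $R$ and
seek the fewest rooted paths of regret at most $R$ that cover $V$; and
(2) \krvrp, wherein we are given $k$ and seek $k$ rooted paths that cover $V$ and minimize
the maximum regret.

Bock et al.~\cite{BockGKS13} approximated \rvrp{} within $O(\log n)$ in general and within
$3$ on trees. Friggstad and Swamy obtained the first constant factor for general metrics,
roughly $31$~\cite{FriggstadS14}, and later improved it to $15$~\cite{FriggstadS17}. The
current best factor is $10$, due to Blauth, Traub, and Vygen~\cite{BlauthTV23}. Any factor
below $2$ is NP-hard~\cite{FriggstadS14}. For \krvrp, Friggstad and
Swamy~\cite{FriggstadS14} gave an $O(k^2)$-approximation and showed that the natural
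configuration LP has integrality gap $\Omega(k)$; to our knowledge, neither bound has been
improved. The constant-factor algorithms all build a flow, which carries the vehicles away
from the depot, and a forest, which attaches the remaining clients to the flow. They bound
the costs of the two objects separately, and lose a constant factor on each.

\paragraph{Our contributions and related work.}
We show that the flow and the forest can be chosen together, {\em with no loss at all}.
For undirected graphs, we extend a theorem of Dezfuli, Friggstad, Post, and Swamy~\cite{DezfuliFPS21}
(see also~\cite{PostS15}, and~\cite{ChaudhuriGRT03} for a single path). Given edge costs and
node penalties, they find a rooted tree whose cost, plus the penalty of the nodes it misses,
is at most the same quantity for {\em any} collection of rooted walks. Their algorithm
repeatedly subtracts a common amount from the penalty of a node and the arcs entering it,
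and contracts or bypasses whatever has become free.

One tree is too coarse an object for regret. It pays only once for a long approach that
many vehicles share, and it does not tell us where the vehicles should end. We therefore
keep the end-points. Let every node $v$ have a start price $a_v$ and an end price $b_v$. A
{\em marked tree} is a tree $T$ with two marked nodes $u,v$, and it costs $a_u+c(T)+b_v$.
Walks are priced in the same way. Our main technical result (Theorem~\ref{mainthm}) is a
polynomial-time algorithm that, in an undirected graph, returns
\[
\text{$k$ marked trees whose prize-collecting cost is at most that of any $k$ walks.}
\]
The guarantee also holds against fractional collections of walks. For $a_v=D_v$ and
$b_v=-D_v$, the cost of a walk is exactly its regret, and a marked tree can be traversed
with regret at most twice its cost.

The algorithm has three ingredients. First, we simplify the instance by subtracting and
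contracting, operations that also appear in~\cite{DezfuliFPS21}. Since our costs are symmetric, we
subtract equally from both ends of an edge, which is the moat-growing rule of Goemans and
Williamson~\cite{GoemansW95}. We get a laminar family of {\em clusters} $S$ with weights
$y_S$. Whichever nodes the vehicles visit, the other nodes can be attached or paid for at a
cost of $y_S$ per unvisited cluster.

Second, we must choose $k$ paths, paying $y_S$ for each cluster that they miss. The argument
of~\cite{DezfuliFPS21} rests on the fact that an arborescence enters a node only once,
whereas our paths may have to enter a cluster many times. We keep track of this exactly: in
terms of the reduced edge costs, cluster $S$ costs
$y_S\cdot\max\{1,\text{number of entries into $S$}\}$.

Third, we show that the resulting flow problem has an integral optimum. The reason is that
rerouting flow inside a cluster is free so long as its sub-clusters are entered less than
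once. This allows us to contract such clusters and be left with an ordinary flow in an
acyclic network.

We obtain the following applications (Section~\ref{apps}).
\begin{itemize}[topsep=0.5ex, itemsep=0.5ex, leftmargin=*]
\item For \rvrp, we find at most $3\iopt-1$ paths, where $\iopt$ is the optimum
(Theorem~\ref{rvrpthm}). This improves the factor $10$ of~\cite{BlauthTV23} to $3$, the
factor that~\cite{BockGKS13} obtained for trees. If vehicles also have a capacity (the
{\em school bus problem}), the factor improves from $11$~\cite{BlauthTV23} to $4$.

\item For \krvrp, we obtain a $2k$-approximation relative to the configuration LP
(Theorem~\ref{krvrpthm}). With the lower bound of~\cite{FriggstadS14}, this shows that the
integrality gap is $\Theta(k)$. Behind this is a $2$-approximation for minimizing the
{\em total} regret of $k$ paths, which was known for $k=1$~\cite{FriggstadS17}.

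\item If clients may be skipped at a penalty, the factor for \rvrp{} remains $3$. If only a
given number of clients must be served, we find at most $4\iopt+1$ paths
(Section~\ref{outliers}).
\end{itemize}

Spanning forests whose components each contain a source and a sink have been computed
before by matroid methods, for survivable network design~\cite{ArkinH08} and multi-depot
path TSP~\cite{BaeR12}. That technique gives another route to the special case of our
theorem in which all nodes must be covered (see Remark~\ref{matroid}). We are not aware of
its having been applied to regret, and it does not seem to accommodate penalties.

We do not close the remaining gap between $2$ and $3$ for \rvrp, and we do not know whether
a relaxation stronger than the configuration LP can give a factor $o(k)$ for \krvrp. Also,
unlike the algorithm in~\cite{DezfuliFPS21}, ours solves linear programs and needs
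symmetric costs.

\section{LP-relaxation for prize-collecting walks with priced end-points} \label{lps}
An instance consists of a complete undirected graph $G=(V,E)$ on $n$ nodes, edge costs
$c_e\geq 0$, penalties $\pi_v\geq 0$, prices $a_v,b_v$ of arbitrary sign, and an integer
$k\geq 1$. All numbers are rational, and $c$ need not be a metric. We write
$\pi(U)=\sum_{v\in U}\pi_v$, and $\delta(S)$ for the set of edges with exactly one end in
$S$.

A walk $P$ from $u$ to $v$, possibly consisting of a single node, has
$\cost(P)=a_u+c(P)+b_v$, where edges are counted with multiplicity. A marked tree
$(T,u,v)$ consists of a tree $T$ in $G$ and nodes $u,v\in V(T)$, possibly equal, and has
cost $a_u+c(T)+b_v$. The {\em prize-collecting cost} of a collection of walks or marked
trees is the sum of their costs plus the penalty of the nodes that lie in none of them.
Members of a collection may share nodes.

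Our benchmark is the following relaxation of the problem of finding the best $k$ walks. The
variable $x_P$ is the weight of walk $P$, with only finitely many weights nonzero, and $p_v$
is the extent to which $v$ is missed.
\begin{alignat}{2}
\min\quad & \sum_P\cost(P)x_P+\sum_{v\in V}\pi_vp_v \tag{P}\label{primal}\\
\text{s.t.}\quad & \sum_{P:v\in P}x_P+p_v\geq 1 && \qquad\forall v\in V \notag\\
& \sum_Px_P=k,\qquad x,p\geq 0. \notag
\end{alignat}
Let $\OPT$ denote its optimal value. We use \eqref{primal} only in the analysis, and never
solve it.

The undirected case of the theorem in~\cite{DezfuliFPS21} corresponds to $k=n$, $b=0$,
$a_r=0$ for a root $r\in V$, and $a_v>\pi(V)$ for all other $v$.

\section{An algorithm that returns marked trees} \label{algsec}
We view a collection of walks as a flow. Form a digraph on $V\cup\{s,t\}$ that has, for
every edge $uv$, the arcs $(u,v)$ and $(v,u)$ of cost $c_{uv}$, and for every node $v$, an
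arc $(s,v)$ of cost $a_v$ and an arc $(v,t)$ of cost $b_v$. A {\em $k$-flow} is a
nonnegative $s$-$t$ flow $f$ of value $k$ in this digraph, and $\cost(f)$ is its cost. For
$S\subseteq V$, let
\[
f[S]:=f\bigl(\din(S)\bigr)=f\bigl(\dout(S)\bigr),
\]
where arcs from $s$ and to $t$ are included.

\bigskip
\hrule
\smallskip
\noindent{\bf Algorithm} \alg$(G,c,\pi,a,b,k)$
\smallskip
\hrule
\begin{enumerate}[1., topsep=1ex, itemsep=0.75ex, leftmargin=*]
\item \label{simplify} {\bf Simplify.}
Start with the partition of $V$ into singletons, residual penalties $\tpi(\{v\})=\pi_v$,
residual costs $\tc=c$, $y=0$, and $H=\emptyset$. A part $S$ is {\em active} if
$\tpi(S)>0$. Repeat the following operations until neither applies, giving priority to the
first.
\begin{itemize}[topsep=0.5ex, itemsep=0.25ex]
\item {\em Contract.} If an edge $e$ joining two parts $S_1,S_2$ has $\tc_e=0$, add $e$ to
$H$, and replace the two parts by $S=S_1\cup S_2$, with $\tpi(S)=\tpi(S_1)+\tpi(S_2)$. Call
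$S_1,S_2$ the {\em children} of $S$.
\item {\em Subtract.} If some part is active, then simultaneously for every active part $S$,
subtract $\theta$ from $\tpi(S)$, subtract $\theta/2$ from $\tc_e$ for all $e\in\delta(S)$,
and add $\theta$ to $y_S$. Here $\theta>0$ is the largest value that keeps all residuals
nonnegative.
\end{itemize}
Let $\Lc$ be the laminar family of all sets that were ever a part. We call its members
{\em clusters}.

\item \label{solve} {\bf Choose a flow.}
Among the $k$-flows that minimize
\[
\Phi(f):=\cost(f)+\sum_{S\in\Lc}y_S\max\{0,\,1-f[S]\},
\]
find one for which the vector $(f[S])_{S\in\Lc}$ is lexicographically smallest, where the
clusters are listed in order of nonincreasing size. Call this flow $f$.

\item \label{round} {\bf Round.}
Convert $f$ into $k$ paths $P_1,\ldots,P_k$ in $G$ using Lemma~\ref{roundlem}. Let $W$ be
the set of nodes on these paths.

\item \label{complete} {\bf Complete.}
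Compute the forest given by Lemma~\ref{forestlem} for $W$. Attach each of its components to
one path containing the component's node of $W$. Return the $k$ resulting trees, marking the
first and last node of $P_i$ in the $i$-th tree.
\end{enumerate}
\hrule
\bigskip

\paragraph{Analysis.} Our goal is the following statement.

\begin{theorem} \label{mainthm}
\alg{} runs in polynomial time, and returns $k$ marked trees whose prize-collecting cost is
at most $\Phi(f)\leq\OPT$.
\end{theorem}

Lemma~\ref{basic} collects the properties of step~1, and Lemma~\ref{lowerbnd} deduces that
$\Phi(f)$ is a lower bound. Lemma~\ref{forestlem} shows that the weights of the unvisited
clusters pay for step~4. The core of the proof lies in Lemmas~\ref{acyclic}
and~\ref{roundlem}, which show that step~3 loses nothing.

\begin{lemma} \label{basic}
At the end of step~1, the following hold.
\begin{enumerate}[(i), topsep=0.5ex, noitemsep]
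\item $c_e\geq\frac12\sum_{S\in\Lc:\,e\in\delta(S)}y_S$ for every edge $e$, with equality if
$e\in H$.
\item $\sum_{S\in\Lc:\,S\subseteq U}y_S\leq\pi(U)$ for every $U\subseteq V$.
\item $H$ is a forest that induces a spanning tree $H_S$ on every cluster $S$. Hence, a path
in $H$ meets any cluster in a (possibly empty) subpath.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference between the two sides in (i) is the final value of $\tc_e$. This is
nonnegative, and it stays $0$ once $e$ has been contracted. For (ii), every current part $S$
satisfies $0\leq\tpi(S)=\pi(S)-\sum_{S'\subseteq S}y_{S'}$, and the last sum does not change
after $S$ is merged. So (ii) holds when $U$ is a cluster. For general $U$, add these
inequalities over the maximal clusters contained in $U$. Part (iii) holds because each edge
of $H$ joins the two children of the cluster that it creates.
\end{proof}

\begin{lemma} \label{lowerbnd}
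We have $\Phi(f)\leq\OPT$.
\end{lemma}

\begin{proof}
Let $(x,p)$ be feasible for \eqref{primal}. Sending $x_P$ units from $s$ along $P$ to $t$,
for all $P$, gives a $k$-flow $g$ of cost $\sum_P\cost(P)x_P$. For $v\in S$, every walk
through $v$ enters $S$, so $g[S]\geq 1-p_v$. Let $U_\tau=\{v:p_v>\tau\}$. By
Lemma~\ref{basic}(ii),
\[
\sum_{S\in\Lc}y_S\max\{0,1-g[S]\}\leq\sum_{S\in\Lc}y_S\min_{v\in S}p_v
=\int_0^\infty\sum_{S\subseteq U_\tau}y_S\,d\tau
\leq\int_0^\infty\pi(U_\tau)\,d\tau=\sum_v\pi_vp_v .
\]
So $\Phi(f)\leq\Phi(g)$ is at most the objective value of $(x,p)$.
\end{proof}

The next proof undoes the simplifications one at a time, as in~\cite{DezfuliFPS21}, and uses
the degree count of~\cite{GoemansW95}. Note that the same vector $y$ serves every set $W$.

\begin{lemma} \label{forestlem}
Given a nonempty set $W\subseteq V$, we can efficiently find a forest $F$ containing all
nodes of $W$, with exactly one node of $W$ in each component, such that
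\[
c(F)+\pi\bigl(V\setminus V(F)\bigr)\leq\sum_{S\in\Lc:\,S\cap W=\emptyset}y_S .
\]
\end{lemma}

\begin{proof}
At any moment of step~1, consider the multigraph obtained by contracting the current parts.
Call a part a {\em root} if it meets $W$. A {\em $W$-forest} is a forest in this multigraph
that contains all roots and has exactly one root in each component. Its {\em value} is its
$\tc$-cost plus the $\tpi$-penalty of the parts outside it. We show by backward induction
that there is always a $W$-forest whose value is at most the total amount yet to be added to
the variables $y_S$ with $S\cap W=\emptyset$. At the start of step~1, this is the lemma.

At the end of step~1 no part is active, so the forest consisting of the roots alone has
value $0$.

Next, let $F$ be the forest just after the contraction of an edge $e$ that created
$S=S_1\cup S_2$. If $S$ is not in $F$, keep $F$. Otherwise, split $S$ into $S_1$ and $S_2$,
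and add $e$ unless both are roots. In each case we obtain a $W$-forest of the same value.

Finally, let $F$ be the forest just after a subtraction. In this paragraph, ``active''
refers to the moment just before the subtraction. Repeatedly delete from $F$ any leaf that
is neither a root nor active. This does not increase the value, because such a leaf has no
penalty. Suppose that $F$ now contains $q_1$ active and $q_0$ inactive non-roots, and that
$q_2$ active parts lie outside $F$. The latter are also non-roots. The forest has $q_0+q_1$
edges, and each inactive non-root in it has degree at least $2$. So the degrees of its
active parts sum to at most $2q_1$. Undoing the subtraction thus raises the value by at most
$\frac\theta2\cdot 2q_1+\theta q_2$. This is exactly the amount that the subtraction added
to the variables $y_S$ with $S\cap W=\emptyset$.
\end{proof}

We now turn to the rounding. For an arc $e$ of the digraph, let $\bc_e$ be its cost minus
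$\frac12\sum y_S$, where the sum is over all clusters that $e$ enters or leaves. By
Lemma~\ref{basic}(i), $\bc$ is nonnegative on arcs with both ends in $V$, and is zero on
both orientations of every edge of $H$. Every $k$-flow $g$ satisfies
$\cost(g)=\bc(g)+\sum_Sy_S\,g[S]$, and therefore
\begin{equation} \label{phi}
\Phi(g)=\bc(g)+\sum_{S\in\Lc}y_S\max\{1,\,g[S]\}.
\end{equation}

Call a cluster $S$ {\em light} if $f[S]<1$, and {\em heavy} otherwise. A {\em block} is a
cluster that is maximal subject to the condition that all clusters properly contained in it
are light. Singletons satisfy this condition, so the blocks partition $V$. Every minimal
heavy cluster is a block. A cluster that properly contains a block violates the condition,
so it contains a minimal heavy cluster. Hence $\Lc$ splits into two classes:
\begin{itemize}[topsep=0.5ex, noitemsep]
\item $\Lc^+$ consists of the clusters that contain a heavy block; each is a union of blocks;
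\item $\Lc^-$ consists of the light blocks and the clusters properly contained in a block.
\end{itemize}
Call an arc {\em external} if it carries positive flow in $f$ and does not have both ends in
one block.

\begin{lemma} \label{acyclic}
After contracting the blocks, the external arcs form an acyclic digraph.
\end{lemma}

\begin{proof}
Suppose that external arcs form a cycle through distinct blocks $B_1,\ldots,B_\ell$,
entering $B_i$ at $u_i$ and leaving it at $v_i$. Decrease the flow on these $\ell$ arcs by
$\varepsilon>0$. For each $i$, send $\varepsilon$ additional units from $v_i$ to $u_i$ along
the tree $H_{B_i}$. For small $\varepsilon$, the result is a $k$-flow $f'$. The decreased
arcs have $\bc\geq 0$ and the increased arcs have $\bc=0$, so $\bc(f')\leq\bc(f)$.

The increased arcs lie inside the blocks $B_i$. So we can have $f'[S]>f[S]$ only if $S$ is
properly contained in some $B_i$. Such a cluster is light, and hence $f'[S]<1$ for small
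$\varepsilon$. By \eqref{phi}, we obtain $\Phi(f')\leq\Phi(f)$.

Moreover, $f'[B_i]=f[B_i]-\varepsilon$ for all $i$, and $B_i$ precedes its proper subsets in
the order used in step~2. So the first coordinate in which $(f'[S])_S$ differs from
$(f[S])_S$ has decreased. This contradicts the choice of $f$.
\end{proof}

\begin{lemma} \label{roundlem}
We can efficiently find paths $P_1,\ldots,P_k$ in $G$ such that, with
$W=\bigcup_iV(P_i)$,
\[
\sum_{i=1}^k\cost(P_i)+\sum_{S\in\Lc:\,S\cap W=\emptyset}y_S\leq\Phi(f).
\]
\end{lemma}

\begin{proof}
We build a network $N$ with source $s$ and sink $t$.
\begin{itemize}[topsep=0.5ex, itemsep=0.25ex]
\item Each block $B$ has nodes $B^{\mathrm{in}},B^{\mathrm{out}}$ and an arc
$(B^{\mathrm{in}},B^{\mathrm{out}})$. The flow on this arc must be at most $1$ if $B$ is
light, and at least $1$ if $B$ is heavy.
\item If $|B|>1$, each of the two children $C$ of $B$ has nodes
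$C^{\mathrm{in}},C^{\mathrm{out}}$, and arcs $(C^{\mathrm{in}},B^{\mathrm{in}})$ and
$(B^{\mathrm{out}},C^{\mathrm{out}})$ of capacity $1$.
\item For $v\in V$, let $C_v=\{v\}$ if $\{v\}$ is a block. Otherwise, let $C_v$ be the child
of $v$'s block that contains $v$. Each external arc $(u,v)$ gives an uncapacitated arc
$(C_u^{\mathrm{out}},C_v^{\mathrm{in}})$, with $s$ and $t$ standing for themselves.
\end{itemize}
By Lemma~\ref{acyclic}, $N$ is acyclic. The values of $f$ on the external arcs extend to a
feasible flow of value $k$ in $N$. Indeed, the arc $(B^{\mathrm{in}},B^{\mathrm{out}})$
carries $f[B]$, and each of the two arcs of a child $C$ carries at most $f[C]<1$.

For a flow $g$ in $N$, define
\[
\Lambda(g):=\sum_{e\text{ external}}\bc_eg_e+\sum_{S\in\Lc^+}y_S\,g[S].
\]
Since each $S\in\Lc^+$ is a union of blocks, $g[S]$ is a sum over external arcs, so
$\Lambda$ is a linear function. Let $Y^-=\sum_{S\in\Lc^-}y_S$. As $\bc\geq 0$ inside the
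blocks, \eqref{phi} gives $\Lambda(f)+Y^-\leq\Phi(f)$. A min-cost flow computation yields an
{\em integral} feasible flow $g$ of value $k$ in $N$ with $\Lambda(g)\leq\Lambda(f)$.

We lift $g$ to an integral $k$-flow $h$ by keeping its values on the external arcs and
routing it through each block $B$. A singleton block needs nothing. If $|B|>1$, then at most
two units pass through $B$. If one unit passes, we join its entry node to its exit node along
$H_B$. If two units pass, the capacities force each child $C$ to contain exactly one entry
node and one exit node, and we join these along $H_C$.

Inside each block we have added at most two paths, and they are node-disjoint. So the
support of $h$ is acyclic, and $h$ decomposes into $k$ paths from $s$ to $t$. Deleting $s$
and $t$ from them gives $P_1,\ldots,P_k$. Since $h$ has no cycles, we have $h[S]=0$ if
$S\cap W=\emptyset$, and $h[S]\geq 1$ otherwise. So the left-hand side in the lemma equals
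$\Phi(h)$.

It remains to evaluate \eqref{phi} for $h$. The added arcs have $\bc=0$. A cluster
$S\in\Lc^+$ contains a heavy block, which is visited, so $\max\{1,h[S]\}=h[S]=g[S]$. A light
block is entered at most once. A cluster properly contained in a block lies within one child
of the block, so it meets at most one of the added paths. By Lemma~\ref{basic}(iii), it too
is entered at most once. Hence $\max\{1,h[S]\}=1$ for all $S\in\Lc^-$, and
$\Phi(h)=\Lambda(g)+Y^-\leq\Phi(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Each component of the forest $F$ in step~4 meets $W$ in a single node. So attaching
components to a path produces a tree. The prize-collecting cost of the output is
$\sum_i\cost(P_i)+c(F)+\pi(V\setminus V(F))$. By Lemmas~\ref{forestlem}, \ref{roundlem},
and~\ref{lowerbnd}, this is at most $\Phi(f)\leq\OPT$.

Step~1 performs at most $n-1$ contractions, so $|\Lc|<2n$. Every subtraction either enables
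a contraction or makes a cluster inactive for good. So there are $O(n)$ operations, each of
which at most doubles the common denominator of the residuals.

Minimizing $\Phi$ is an LP of polynomial size, with one extra variable for each maximum. It
is bounded, since only arcs at $s$ and $t$ can have negative cost. The lexicographic minimum
is found by solving $|\Lc|$ further LPs, each over a face of the same polyhedron. Steps~3
and~4 are efficient by the lemmas above.
\end{proof}

\begin{remark} \label{matroid}
Suppose that all nodes must be covered by $k$ node-disjoint marked trees. A solution is a
set of edges of $G$, together with $k$ edges at $s$ and $k$ edges at $t$, that forms a
spanning tree of $V\cup\{s\}$ when $t$ is deleted and a spanning tree of $V\cup\{t\}$ when
$s$ is deleted. A cheapest solution can therefore also be found by weighted matroid
intersection, in the spirit of~\cite{ArkinH08,BaeR12}.
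\end{remark}

\section{Applications} \label{apps}
We return to a metric $c$ on $V\cup\{r\}$. Define $\reg(u,v)=D_u+c_{uv}-D_v$. These values
are nonnegative and obey the triangle inequality. The regret $\reg(P)$ of a rooted path or
walk $P$ is the sum of $\reg(u,v)$ over its arcs, which is $c(P)$ minus the distance of its
last node from $r$. In particular, skipping clients never increases the regret.

Throughout, we run \alg{} on the complete graph on $V$, with $a_v=D_v$ and $b_v=-D_v$. The
cost of a walk $P$ in this instance is the regret of the rooted walk $r,P$. The next two
lemmas are standard (see~\cite{BlumCKLMM07,FriggstadS14}), and we include their short proofs.

\begin{lemma} \label{double}
A marked tree has nonnegative cost $z$, and its nodes can be covered by a rooted path of
regret at most $2z$.
\end{lemma}

\begin{proof}
Let $(T,u,v)$ be the marked tree and $Q$ be its $u$-$v$ path. Since $c(Q)\geq D_v-D_u$, we
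have $z=D_u+c(T)-D_v\geq 0$. Go from $r$ to $u$, and traverse $T$ so as to end at $v$, using
the edges of $Q$ once and all other edges twice. The regret is
$D_u+2c(T)-c(Q)-D_v\leq 2z$. Now skip repeated nodes.
\end{proof}

\begin{lemma} \label{split}
Let $R>0$. Given $k$ rooted paths of total regret $\rho$, we can cover their nodes by at most
$k+\rho/R$ rooted paths, each of regret at most $R$. If $\rho>0$, the bound is strict.
\end{lemma}

\begin{proof}
Take one of the paths, of regret $\rho_i$. Group its clients according to which of the
intervals $[0,R],(R,2R],\ldots$ contains their regret. Each group is a subpath, and going
directly from $r$ to its first node gives a rooted path of regret at most $R$. There are at
most $\max\{1,\ceil{\rho_i/R}\}\leq 1+\rho_i/R$ groups, and the inequality is strict when
$\rho_i>0$.
\end{proof}

A {\em fractional cover} assigns weights $x_P\geq 0$ to rooted paths so that every client
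lies on paths of total weight at least $1$. Let $\rho_k$ be the minimum of
$\sum_P\reg(P)x_P$ over all fractional covers of total weight at most $k$.

\begin{theorem} \label{sumthm}
For every $1\leq k\leq n$, we can find in polynomial time $k$ rooted paths that cover $V$
and have total regret at most $2\rho_k$.
\end{theorem}

\begin{proof}
Give every client the penalty $M=1+nc_{\max}$, where $c_{\max}$ is the largest distance. A
path with a single client has regret $0$, so a fractional cover can be padded to total weight
exactly $k$ for free. Thus $\OPT\leq\rho_k$. Also $\rho_k<M$, as shown by any rooted path
through all clients. Marked trees have nonnegative cost, so the trees returned by
Theorem~\ref{mainthm} miss no client, and cost at most $\rho_k$ in total. Now apply
Lemma~\ref{double} to each tree.
\end{proof}

\subsection{Regret-bounded vehicle routing}
We assume that $R>0$, since the case $R=0$ is a flow problem~\cite{FriggstadS14}. The
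{\em configuration LP} for \rvrp{} minimizes the total weight of a fractional cover that uses
only paths of regret at most $R$. Let $\kappa(R)$ be its value, and let $\iopt$ be the integer
optimum. We have $1\leq\kappa(R)\leq\iopt\leq n$.

\begin{theorem} \label{rvrpthm}
We can find in polynomial time an \rvrp-solution with fewer than
$\ceil{\kappa(R)}+2\kappa(R)$ paths, and hence with at most $3\iopt-1$ paths.
\end{theorem}

\begin{proof}
For each $k=1,\ldots,n$, apply Theorem~\ref{sumthm} followed by Lemma~\ref{split}, and
return the smallest solution found. Consider $k=\ceil{\kappa(R)}$. An optimal solution to the
configuration LP shows that $\rho_k\leq\kappa(R)\cdot R$. If the $k$ paths have total regret
$0$, we obtain $k$ paths. Otherwise, we obtain fewer than $k+2\rho_k/R\leq k+2\kappa(R)$
paths.
\end{proof}

For $\iopt=1$ this gives two paths, which is best possible unless
$\mathrm{P}=\mathrm{NP}$~\cite{FriggstadS14}.

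In the school bus problem, each path may in addition serve at most $C$ clients.
Following~\cite{BockGKS13}, we ignore the capacity, keep each client on only one path, and
then cut every path after every $C$ clients. This adds at most $n/C$ paths. Both $n/C$ and
$\iopt$ are lower bounds on the capacitated optimum, so we obtain a $4$-approximation.

\subsection{Minimizing the maximum regret (\krvrp)}
The configuration LP for \krvrp{} gives the lower bound
$R_{\mathrm{LP}}=\min\{R\geq 0:\kappa(R)\leq k\}$. We may assume that $k\leq n$. The next
theorem also shows how the guarantee improves when extra vehicles are allowed.

\begin{theorem} \label{krvrpthm}
For every integer $j\geq 0$, we can find in polynomial time at most $k+j$ rooted paths that
cover $V$, each of regret at most $\frac{2k}{j+1}\cdot R_{\mathrm{LP}}$. In particular,
\krvrp{} has a $2k$-approximation algorithm.
\end{theorem}

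\begin{proof}
We have $\rho_k\leq kR_{\mathrm{LP}}$. So Theorem~\ref{sumthm} gives $k$ paths of total
regret $\rho\leq 2kR_{\mathrm{LP}}$. If $\rho=0$, we are done. Otherwise, Lemma~\ref{split}
with $R=\rho/(j+1)$ yields fewer than $k+j+1$ paths.
\end{proof}

Friggstad and Swamy~\cite[Theorem 7.4]{FriggstadS14} give instances on which the optimum is
$\Omega(k)\cdot R_{\mathrm{LP}}$. The integrality gap of the configuration LP is therefore
$\Theta(k)$.

\subsection{Penalties and outliers} \label{outliers}
In {\em prize-collecting \rvrp}, client $v$ may be skipped at a price $\sigma_v\geq 0$. We
minimize the number of paths plus the total price of the skipped clients. As before, $R>0$.

\begin{theorem} \label{pcthm}
We can find in polynomial time $N$ rooted paths of regret at most $R$, skipping a set $U$ of
clients, such that $N+3\sigma(U)$ is at most $3$ times the optimum.
\end{theorem}

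\begin{proof}
For each $k=1,\ldots,n$, run \alg{} with $\pi=\frac{3R}{2}\sigma$, and apply
Lemmas~\ref{double} and~\ref{split}. Among these solutions and the empty one, return the
solution that minimizes $N+3\sigma(U)$.

Suppose that an optimal solution uses $k$ paths and skips $U^*$. If $k=0$, the empty solution
satisfies the bound. Otherwise, the trees found for this $k$ have a total cost $z$ and skip a
set $U$ such that
\[
z+\tfrac{3R}{2}\sigma(U)\leq kR+\tfrac{3R}{2}\sigma(U^*).
\]
They yield $N\leq k+2z/R\leq 3k+3\sigma(U^*)-3\sigma(U)$ paths.
\end{proof}

In {\em \rvrp{} with outliers}, we need only cover $q$ clients, where $1\leq q\leq n$. Let
$\iopt$ now denote the optimum of this problem. We tune the price by binary search, and
combine two solutions as in~\cite{KonemannPS11}.

\begin{theorem}
We can find in polynomial time at most $4\iopt+1$ rooted paths of regret at most $R$ that
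cover at least $q$ clients.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{pcthm} with all prices equal to $\lambda$. If the solution has $N$ paths
and covers $m$ clients, then
\begin{equation} \label{lagr}
N\leq 3\iopt+3\lambda(m-q).
\end{equation}
For $\lambda=0$ we use the empty solution. For $\lambda=n+1$ the solution covers all clients,
since $N+3\lambda(n-m)\leq 3n$. Bisection thus gives values $\lambda_1<\lambda_2$ with
$\lambda_2-\lambda_1\leq\frac1{8n}$, whose solutions have $N_1,N_2$ paths and cover
$m_1<q\leq m_2$ clients.

Let $\alpha,\beta\geq 0$ satisfy $\alpha+\beta=1$ and $\alpha m_1+\beta m_2=q$. By
\eqref{lagr},
\[
\alpha N_1+\beta N_2\leq 3\iopt+3\beta(m_2-q)(\lambda_2-\lambda_1)\leq 3\iopt+\tfrac38 .
\]
The second solution is feasible. It covers at least $m_2-m_1$ clients that the first one
misses. Assign each such client to one of its paths, and add to the first solution the
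$\ceil{\beta N_2}$ paths with the most assigned clients. They bring at least
$\beta(m_2-m_1)=q-m_1$ new clients, so this gives another feasible solution. We return the
smaller of the two.

Let $\mu=\alpha/(1-\alpha+\alpha^2)$, which lies in $[0,1]$. The number of paths returned is
at most
\[
1+\mu(N_1+\beta N_2)+(1-\mu)N_2
=1+\frac{\alpha N_1+\beta N_2}{1-\alpha+\alpha^2}
\leq 1+\tfrac43\bigl(3\iopt+\tfrac38\bigr)=4\iopt+\tfrac32 .
\]
Since this number is an integer, it is at most $4\iopt+1$.
\end{proof}

\end{document}
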